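\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\mathrm H}}
\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\db{\bar{\partial}}

\begin{document}

\title{Foliations on coisotropic submanifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a projective manifold of general type which is coisotropic,
of any codimension, in a holomorphic symplectic manifold $X$. We prove
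that every almost holomorphic map on $Y$ which is constant on the
leaves of the characteristic foliation is constant. We also prove that
a very general leaf is Zariski dense if the normal bundle of $Y$ is
ample, if the symplectic form has rank two on $Y$, or if $X$ has
dimension at most six.
\end{abstract}

\section{Introduction}

In this article we show that a coisotropic submanifold of general type
has no non-trivial holomorphic symplectic reduction, not even a partial
one. We make no assumption on the codimension, or on the compactness of
the leaves.

The setting is as follows. Let $X$ be a complex manifold of dimension
$2n$ with a holomorphic symplectic form, and let $Y\subset X$ be a
projective coisotropic submanifold of codimension $r$. The null
directions of the symplectic form on $Y$ make up the {\em
characteristic foliation\/} $F$, which has rank $r$.
Sawon~\cite{sawon} studied the reduction $Y/F$ that exists when the
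leaves are compact, and asked when this happens. He also recorded
Hwang's conjecture that it does not happen for smooth ample
hypersurfaces in irreducible holomorphic symplectic manifolds of
dimension at least four.

For such ambient manifolds, smooth hypersurfaces are now well
understood (see the survey~\cite{ah}). Hwang and Viehweg~\cite{hv}
proved the conjecture, and Amerik and Campana~\cite{ac17} showed that
all the leaves are compact only if $Y$ is uniruled. Campana predicted
the Zariski closures of the leaves in the remaining cases. After work
of Amerik and Guseva~\cite{ag} in dimension four,
Abugaliev~\cite{abugaliev} proved the part of this prediction which
concerns hypersurfaces of general type: a very general leaf is Zariski
dense. His proof uses the Lefschetz Hyperplane Theorem and the
Beauville-Bogomolov form. In higher codimension, Amerik and
Campana~\cite[Corollary~1.9]{ac23} proved that if $Y$ is of general
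type and its leaves are compact, then $Y$ is Lagrangian. Their argument
treats the leaves as a family of projective manifolds. We know of no
earlier result on non-compact leaves when $Y$ is of general type and
$r>1$.

Suppose then that $Y$ is of general type. Our main result,
Theorem~\ref{main}, says that {\em every proper morphism from a Zariski
open subset of $Y$ which is constant along the leaves is constant}. The
theorems of Hwang and Viehweg and of Amerik and Campana on submanifolds
of general type are the case in which the fibres are themselves leaves.
Our second result, Theorem~\ref{dense}, says that {\em a very general
leaf is Zariski dense if the normal bundle of $Y$ is ample, or if $r$
is $1$ or $n-1$}. The first condition is the analogue in arbitrary
codimension of the ampleness in Hwang's conjecture. The other two
settle the density question for $\dim X\leq 6$. The proofs take place
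entirely on $Y$, so $X$ need not be irreducible, compact, or
K{\"a}hler.

The starting point is that first integrals of $F$ have a Poisson
bracket. If the bracket is non-degenerate on the base of our morphism,
a volume computation splits off a holomorphic summand of the two-form.
This produces a second foliation, whose leaves are compact. If the
bracket is degenerate, Hamiltonian vector fields produce a foliation on
each general fibre together with a nowhere vanishing one-form along its
leaves. We rule this out by extending to foliations the theorem of Popa
and Schnell~\cite{ps} on zeros of one-forms (Theorem~\ref{zeros}).

We do not prove density for every $Y$ of general type. When
$2\leq r\leq n-2$ our arguments leave open the possibility of first
integrals with base points.

Here is a plan of the article. Section~2 deals with first integrals and
with the non-degenerate case, and Section~3 gives examples. Section~4
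contains the theorem on one-forms. In Sections~5 and~6 we prove the two
results stated above, and in Section~7 we describe what remains open.

\section{Characteristic foliations and first integrals}

\subsection{Two-forms of constant rank}

Throughout, $Y$ is a connected complex projective manifold of dimension
$2m+r$, and $\sigma$ is a holomorphic two-form on $Y$ of constant rank
$2m$. Like every holomorphic form on $Y$ it is closed, so its kernel
$F\subset TY$ is a regular foliation of rank $r$. Locally there is a
submersion to $\C^{2m}$ whose fibres, the {\em plaques\/}, are open
pieces of leaves, and $\sigma$ is the pull-back of a symplectic form.

Put $Q:=TY/F$. We regard $\sigma$ as a symplectic form on $Q$, and
write $\pi\in\H^0(Y,\bigwedge^2Q)$ for its inverse. Since $\sigma^m$
trivializes $\det Q^{\vee}$, we have $K_Y\cong\det F^{\vee}$.

If $Y$ is coisotropic of codimension $r$ in a holomorphic symplectic
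manifold $X$ of dimension $2n$, we take $\sigma$ to be the restriction
of the symplectic form. Then $m=n-r$, and the symplectic form
identifies $F$ with the conormal bundle $N_{Y\subset X}^{\vee}$.

\subsection{First integrals and quotients}

\begin{dfn}
A first integral is a rational function $a\in\C(Y)$ with $da|_F=0$. We
denote the field of first integrals by $\K_F$.
\end{dfn}

This field is algebraically closed in $\C(Y)$. It controls the closures
of the leaves, by the following result of Bonnet (see also
Section~4 of~\cite{abugaliev}).

\begin{thm}[\cite{bonnet}]
\label{bonnet}
For $y$ outside a countable union of proper subvarieties of $Y$, the
codimension of the Zariski closure of the leaf through $y$ equals the
transcendence degree of $\K_F$ over $\C$.
\end{thm}

If $a,b\in\K_F$ then $da$ and $db$ are rational sections of $Q^{\vee}$,
and we can form the rational function
$$\{a,b\}:=\pi(da,db).$$
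Locally it is the pull-back of a Poisson bracket on $\C^{2m}$, so it is
again a first integral.

\begin{dfn}
A Poisson subfield is a field $\C\subset\K\subset\K_F$ which is
algebraically closed in $\C(Y)$ and closed under the bracket. If $B$ is
a smooth projective variety with function field $\K$, the bracket
defines a rational bivector field $\pi_B$ on $B$. We call $\K$
non-degenerate if $\pi_B$ is non-degenerate at a general point.
\end{dfn}

\begin{dfn}
A quotient of $Y$ is a proper surjective morphism
$f:Y^{\circ}\rightarrow B^{\circ}$, from a non-empty Zariski open
subset of $Y$ to a variety, such that $df|_F=0$. In other words, it is
an almost holomorphic map which is constant along the leaves.
\end{dfn}

By taking the Stein factorization and shrinking $B^{\circ}$, we may
always assume that $B^{\circ}$ is smooth and affine, and that $f$ is
smooth with connected fibres. This does not change $\dim B^{\circ}$.

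\begin{lem}
\label{poisson}
For such a quotient, $\C(B^{\circ})$ is a Poisson subfield and $\pi_B$
is regular on $B^{\circ}$.
\end{lem}

\begin{prf}
The field $\C(B^{\circ})$ is algebraically closed in $\C(Y)$ because
the fibres are smooth and connected. If $a$ and $b$ are regular
functions on $B^{\circ}$, then $\{f^*a,f^*b\}$ is regular on
$Y^{\circ}$. It comes from $B^{\circ}$ because
$f_*\O_{Y^{\circ}}=\O_{B^{\circ}}$.
\end{prf}

\subsection{Partial reductions}

A non-degenerate Poisson subfield always comes from a space of leaves,
though the foliation may be larger than $F$. No positivity is needed
for this.

\begin{prp}
\label{partial}
Let $\K$ be a non-degenerate Poisson subfield of transcendence degree
$2s>0$. Then there is a surjective morphism $g:Y\rightarrow S$ to a
normal projective variety with function field $\K$ such that
\begin{enumerate}
\item the fibres of $g$ are, as sets, the leaves of a regular foliation
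  containing $F$,
\item $g$ is smooth over the smooth locus $S_{\mathrm{sm}}$,
\item $S_{\mathrm{sm}}$ has trivial canonical bundle.
\end{enumerate}
\end{prp}

\begin{prf}
Let $f:Y\dashrightarrow B$ be the map to a smooth projective model of
$\K$. Choose a birational morphism $\mu:\tilde{Y}\rightarrow Y$ from a
projective manifold such that $\tilde{f}:=f\circ\mu$ is a morphism. Let
$B^{\circ}$ be a non-empty Zariski open set over which $\tilde{f}$ is
smooth and on which $\pi_B$ is regular and non-degenerate. Write
$\sigma_B$ for the two-form on $B^{\circ}$ inverse to $\pi_B$, and put
$\sigma_1:=f^*\sigma_B$. We first show that the rational form
$\sigma_1$ is holomorphic.

At a general point of $Y$, the bivector $\pi$ is non-degenerate on the
subspace $f^*T^{\vee}B\subset Q^{\vee}$. There is therefore a
$\sigma$-orthogonal decomposition $Q=Q_1\oplus Q_2$ with $Q_2=\ker df$,
and $\sigma_1$ is the component of $\sigma$ on $Q_1$. It follows that
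$$\sigma^m={m\choose s}\,\sigma_1^s\wedge\sigma^{m-s}.$$
Let $\omega$ be a K{\"a}hler form on $Y$. The number
$$I:=\int_{\tilde{f}^{-1}(b)}\mu^*\big((\sigma\bar{\sigma})^{m-s}\wedge\omega^r\big)$$
does not depend on $b\in B^{\circ}$, as the integrand is closed and the
fibres are homologous. By Fubini's Theorem
$$\int_Y(\sigma\bar{\sigma})^m\wedge\omega^r
={m\choose s}^2\int_{B^{\circ}}I\,(\sigma_B\bar{\sigma}_B)^s.$$
The left hand side is finite and positive. Hence $I>0$, and the form
$\sigma_B^s$ of top degree is square integrable. It therefore extends
holomorphically to $B$, and so $\sigma_1^s$ is a holomorphic section of
$\bigwedge^{2s}Q^{\vee}$ on all of $Y$.

At a general point, contraction with $\pi$ satisfies
$$\iota_{\pi}(\sigma_1^j)=\pm j(s-j+1)\,\sigma_1^{j-1}
\qquad (1\leq j\leq s).$$
Contracting $s-1$ times, we find that $\sigma_1$ is a holomorphic
section of $\bigwedge^2Q^{\vee}$. The endomorphism
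$\sigma^{-1}\sigma_1$ of $Q$ is generically the projection onto $Q_1$.
It is thus idempotent everywhere, and has constant rank $2s$.
Consequently $F_1:=\ker\sigma_1$ is a regular foliation. It contains
$F$, and agrees with $\ker df$ at a general point.

Let $\mathcal{C}$ be the irreducible closed subvariety of the Chow
variety of $Y$ whose general point is the closure of a general fibre of
$f$. The support of a cycle in $\mathcal{C}$ is connected and has
dimension equal to the rank of $F_1$. Locally it is a union of plaques
of $F_1$, since this property passes to limits. So the cycle is a
multiple of a single compact leaf, and the multiple is determined by
the degree. Each point of $Y$ therefore lies on exactly one cycle of
$\mathcal{C}$. By Zariski's Main Theorem the incidence variety maps
isomorphically to $Y$, and we obtain a morphism
$Y\rightarrow\mathcal{C}$. Let $g:Y\rightarrow S$ be its lift to the
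normalization of $\mathcal{C}$. This proves the first statement.

As $S$ is birational to $B$, the form $\sigma_B^s$ defines a
holomorphic form $\Omega$ of top degree on $S_{\mathrm{sm}}$. Its
pull-back $g^*\Omega=\sigma_1^s$ has no zeros. Hence $\Omega$ has no
zeros and $dg$ is surjective over $S_{\mathrm{sm}}$.
\end{prf}

We combine this with a theorem of Park, a form of Viehweg
hyperbolicity.

\begin{thm}[{\cite[Corollary~1.6]{park}}]
\label{park}
Let $U\rightarrow V$ be a smooth projective surjective morphism of
smooth quasi-projective varieties. If $U$ is of log general type then
so is $V$.
\end{thm}

\begin{cor}
\label{nondeg}
If $Y$ is of general type, then every Poisson subfield other than $\C$
is degenerate.
\end{cor}

\begin{prf}
Otherwise take $g:Y\rightarrow S$ as in Proposition~\ref{partial}. The
open subset $g^{-1}(S_{\mathrm{sm}})$ of $Y$ is of log general type,
and hence so is $S_{\mathrm{sm}}$. But $S$ is normal and projective, so
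every pluricanonical form on $S_{\mathrm{sm}}$ is a constant multiple
of a power of $\Omega$. Since $\dim S>0$, this is a contradiction.
\end{prf}

\section{Examples}

\begin{exm}
Smooth ample hypersurfaces in projective holomorphic symplectic
manifolds are coisotropic and of general type. So are Lagrangian
submanifolds with ample canonical bundle. Products of these give
coisotropic submanifolds of general type for all $1\leq r\leq n$.
\end{exm}

The next two examples show that both kinds of bracket occur on
quotients when $Y$ is not of general type.

\begin{exm}
Let $S$ and $X^{\prime}$ be projective holomorphic symplectic
manifolds, and let $L\subset X^{\prime}$ be Lagrangian. Then
$Y=L\times S$ is coisotropic in $X^{\prime}\times S$, and the
projection to $S$ is a quotient with non-degenerate bracket. Examples
which are not products include the $\P^{n-1}$-bundles over K3 surfaces
in Subsection~3.6 of~\cite{sawon}.
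\end{exm}

\begin{exm}
Let $X\rightarrow\P^n$ be a Lagrangian fibration, and let $Y$ be the
inverse image of a general complete intersection $B\subset\P^n$ of
positive dimension. Then $Y$ is smooth and coisotropic, and
$Y\rightarrow B$ is a quotient on which the bracket is zero.
\end{exm}

Smoothness is essential for density, even for ample hypersurfaces.

\begin{exm}
For $i=1,2$ let $f_i:S_i\dashrightarrow\P^1$ be a Lefschetz pencil of
very ample curves on a K3 surface, and assume that the two sets of
critical values are disjoint. The closure $Y$ of $\{f_1=f_2\}$ in
$S_1\times S_2$ is an ample hypersurface. Its only singularities are
nodes at the pairs of base points, so it is of general type. Since
$f_1$ Poisson commutes with $f_1-f_2$, it restricts to a non-constant
first integral on $Y$.
\end{exm}

\section{The Popa-Schnell Theorem along a foliation}

Popa and Schnell~\cite{ps} proved that every holomorphic one-form on a
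projective manifold of general type has a zero. We need the same
statement for forms which are defined only along the leaves of a
foliation. Such forms need not extend to one-forms on the manifold: on
an ample hypersurface with its characteristic foliation they are the
sections of $K_Y$.

\begin{thm}
\label{zeros}
Let $Z$ be a projective manifold of general type, and let $G\subset TZ$
be a regular foliation of rank $\rho\geq 1$ such that $\det(TZ/G)$ is
trivial. Then every $\beta\in\H^0(Z,G^{\vee})$ has a zero.
\end{thm}

We play the Koszul complex of $\beta$ against a vanishing theorem. For
$G=TZ$ this idea goes back to Zhang~\cite{zhang}, and was developed by
Hacon and Kov{\'a}cs~\cite{hk} and by Wei~\cite{wei}. Our leaves are
not compact, so we use $L^2$ cohomology along the leaves with respect
to an invariant transverse measure, in the spirit of
Connes~\cite{connes}. Passing to a complete metric on the complement of
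a divisor is a standard device for big line bundles;
see~\cite[Chapter~VIII]{demailly} for the $L^2$ methods.

\begin{prf}
Let $\Psi$ be a holomorphic form on $Z$ which generates
$\det(TZ/G)^{\vee}$. It is closed, so in a foliation chart it depends
only on the transverse coordinates. Write $|\Psi|^2$ for the
non-negative form $i^{c^2}\Psi\wedge\bar{\Psi}$, where $c=\deg\Psi$.
Put $L:=\det G\cong K_Z^{-1}$.

\medskip\noindent{\em Step 1: the metrics.}
Since $K_Z$ is big, we can write $K_Z^{\otimes N}\cong A\otimes\O(D)$
with $N>0$, $A$ ample, and $D$ effective. Let $U:=Z\backslash D$. Give
$A$ a metric $h_A$ whose curvature form $\omega$ is K{\"a}hler, and
give $\O(D)$ a smooth metric with curvature form $\theta$. Let $s_D$ be
a section defining $D$, and put $\psi:=-\log|s_D|^2$. After scaling
$s_D$ we may assume that $\psi\geq 1$ and
$-\omega/2\leq\theta/\psi\leq\omega/2$. On $U$ define
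$$\phi:=-\log\psi,\qquad\gamma:=i\partial\phi\wedge\db\phi,\qquad
\omega^{\prime}:=\omega+i\partial\db\phi=\omega-\theta/\psi+\gamma.$$
Then
\begin{equation}
\label{bounds}
\tfrac{1}{2}\omega+\gamma\;\leq\;\omega^{\prime}\;\leq\;\tfrac{3}{2}\omega+\gamma.
\end{equation}
Thus $\omega^{\prime}$ is a K{\"a}hler form on $U$, and $-\phi$ is an
exhaustion function whose gradient is bounded with respect to
$\omega^{\prime}$.

We equip $U$ with the volume form
$$d\nu:=(\omega^{\prime})^{\rho}\wedge|\Psi|^2.$$
Its total mass is finite. Indeed $\phi$ is bounded above and
$\omega$-plurisubharmonic on $U$, so it extends to an
$\omega$-plurisubharmonic function on $Z$. Hence $\omega^{\prime}$, and
with it $\gamma$, has finite mass with respect to $\omega$. Since
$\gamma\wedge\gamma=0$, the upper bound in~(\ref{bounds}) shows that
$d\nu$ is at most a constant times
$(\omega^{\rho}+\gamma\wedge\omega^{\rho-1})\wedge|\Psi|^2$, which is
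integrable.

Multiplication by $s_D$ is a map $L^{\otimes N}\rightarrow A^{-1}$
which is an isomorphism over $U$. Pull back the metric
$e^{\phi}h_A^{-1}$ by this map and take the $N$th root. We get a metric
$h$ on $L|_U$ with curvature form $-\omega^{\prime}/N$. As the map is
defined on all of $Z$ and $e^{\phi}\leq 1$, the metric $h$ is bounded
above by a smooth metric on $L$.

By a {\em leafwise $(p,q)$-form\/} we mean a section of
$\bigwedge^pG^{\vee}\otimes\bigwedge^q\bar{G}^{\vee}\otimes L$. We
define $L^2$ norms on $U$ using $\omega^{\prime}|_G$, $h$, and $d\nu$.
Because $\omega^{\prime}\geq\omega/2$, the above estimates have two
consequences. Every leafwise form which is smooth on $Z$ is in $L^2$,
and wedge product with $\beta$ is a bounded operator on $L^2$.

\medskip\noindent{\em Step 2: a vanishing theorem.}
From now on $\db$ denotes the Dolbeault operator along the leaves. We
claim the following.
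\begin{quote}
$(*)$ Let $u$ be an $L^2$ leafwise $(p,q)$-form on $U$, with $p+q<\rho$
and $\db u=0$ in the sense of distributions. If $q=0$ then $u=0$. If
$q>0$ then $u=\db w$ for some $L^2$ leafwise form $w$.
\end{quote}
In a foliation chart, $d\nu$ is the product of the K{\"a}hler volume
form of the plaques and a measure on the space of plaques. So the
formal adjoint of a differential operator along the leaves is its usual
formal adjoint on each leaf. On each leaf we have the
Bochner-Kodaira-Nakano identity, whose curvature term on $(p,q)$-forms
is the scalar $(\rho-p-q)/N$. Integrating against $d\nu$ gives
\begin{equation}
\label{nakano}
\|v\|^2\leq N\big(\|\db v\|^2+\|\db^*v\|^2\big)
\end{equation}
for smooth leafwise $(p,q)$-forms $v$ with compact support in $U$ and
$p+q<\rho$.

Now regard $\db$ as a closed operator on $L^2$ with its maximal domain,
and $\db^*$ as its Hilbert space adjoint. Smooth forms with compact
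support are dense in $\mathrm{Dom}(\db)\cap\mathrm{Dom}(\db^*)$ for the
graph norm. To see this, first multiply by $\chi(\phi/k)$, where $\chi$
has compact support and equals one near zero; these functions have
compact support in $U$ and gradients of size $O(1/k)$. Then apply
Friedrichs' Lemma, which holds for all first order operators with
smooth coefficients and does not require ellipticity.
Therefore~(\ref{nakano}) holds on
$\mathrm{Dom}(\db)\cap\mathrm{Dom}(\db^*)$.

For $q=0$ this proves $(*)$ at once. For $q>0$, take
$v\in\mathrm{Dom}(\db^*)$ and let $v_1$ be its orthogonal projection to
$\ker\db$. Then $v-v_1\in\ker\db^*$, and so
$$|\langle u,v\rangle|=|\langle u,v_1\rangle|
\leq\sqrt{N}\,\|u\|\,\|\db^*v\|.$$
The Hahn-Banach and Riesz Theorems now provide $w$.

\medskip\noindent{\em Step 3: the Koszul complex.}
Suppose that $\beta$ has no zeros, and let $e$ denote wedge product
with $\beta$. Then $e^2=0$, and $e\db=-\db e$ because $\beta$ is
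holomorphic. For each $q$, the complex of smooth leafwise
$(\bullet,q)$-forms on $Z$ with differential $e$ is exact.

Let $\mathbf{1}$ be the canonical section of
$\bigwedge^{\rho}G^{\vee}\otimes L=\O_Z$. It is a leafwise
$(\rho,0)$-form killed by both $e$ and $\db$. By exactness we can
successively choose smooth leafwise $(\rho-1-q,q)$-forms $u_q$ on $Z$,
for $0\leq q\leq\rho-1$, such that
$$eu_0=\mathbf{1}\qquad\mbox{and}\qquad eu_{q+1}=-\db u_q.$$
Each choice is possible because $e\db u_q=-\db eu_q=0$. The same
equation gives $\db u_{\rho-1}=0$, as $e$ is injective on
$(0,\rho)$-forms.

The forms $u_q$ are in $L^2$ and have total degree $\rho-1$. We show by
descending induction on $q$ that there are $L^2$ forms $w_q$, with
$w_{\rho}=0$ and $w_0=0$, such that
$$u_q=\db w_q+ew_{q+1}.$$
For $q=\rho-1$ this follows from $(*)$. If it holds for $q+1$, then
$$\db(u_q-ew_{q+1})=-e(u_{q+1}-\db w_{q+1})=-e^2w_{q+2}=0,$$
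and we apply $(*)$ to the $L^2$ form $u_q-ew_{q+1}$. At the last stage
we obtain $u_0=ew_1$. Hence $\mathbf{1}=e^2w_1=0$ on $U$, which is
absurd.
\end{prf}

\section{Non-existence of quotients}

\begin{thm}
\label{main}
Let $Y$ be a projective manifold of general type with a holomorphic
two-form of constant rank; for example, a coisotropic submanifold of
any codimension in a holomorphic symplectic manifold. If
$f:Y^{\circ}\rightarrow B^{\circ}$ is a quotient of $Y$, then
$B^{\circ}$ is a point.
\end{thm}

\begin{prf}
Assume that $\dim B^{\circ}>0$, and prepare $f$ as for
Lemma~\ref{poisson}. By that lemma and Corollary~\ref{nondeg}, the
bivector field $\pi_B$ is regular and degenerate on $B^{\circ}$. Fix
$b\in B^{\circ}$. Let $Z:=f^{-1}(b)$, let $V:=T_b^{\vee}B^{\circ}$, and
let $R\subset V$ be the kernel of the skew form $\pi_B(b)$. Then
$R\neq 0$. We take $b$ general, so that $K_Z=K_Y|_Z$ is big.

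Pulling back covectors embeds $V\otimes\O_Z$ as a subbundle of
$Q^{\vee}|_Z$, on which $\pi$ restricts to the constant form
$\pi_B(b)$. Let $\pi^{\sharp}:Q^{\vee}\rightarrow Q$ be the isomorphism
defined by $\pi$. At each point of $Z$ the subspace $TZ/F\subset Q$ is
the annihilator of $V$, so its $\sigma$-orthogonal is
$\pi^{\sharp}(V)$. For $\lambda\in V$, the vector
$\pi^{\sharp}(\lambda)$ annihilates $V$ if and only if $\lambda\in R$.
Therefore the kernel of $\sigma$ on $TZ/F$ is exactly
$\pi^{\sharp}(R)$, at every point of $Z$.

It follows that $\sigma|_Z$ has constant rank, say $2t$. Its kernel is
a regular foliation $G\subset TZ$ which sits in an exact sequence
$$0\rightarrow F|_Z\rightarrow G\rightarrow R\otimes\O_Z\rightarrow 0.$$
The form $\sigma^t|_Z$ trivializes $\det(TZ/G)^{\vee}$. Any non-zero
linear functional on $R$ gives a surjection $G\rightarrow\O_Z$, that
is, a section of $G^{\vee}$ without zeros. This contradicts
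Theorem~\ref{zeros}.
\end{prf}

\begin{rmk}
In particular, a holomorphic map from $Y$ to any complex space which is
constant on the leaves must be constant. Indeed its image is Moishezon,
so composing with a bimeromorphic map to a projective variety gives a
quotient.
\end{rmk}

\section{Density of the leaves}

By Theorem~\ref{bonnet}, a very general leaf is Zariski dense if and
only if $\K_F=\C$.

\subsection{Forms of rank two}

The case $m=1$ is that of coisotropic submanifolds of dimension $n+1$.
These arise from integrable systems of Jacobians; see
Hurtubise~\cite{hurtubise} and Section~5 of~\cite{sawon}. Here the
closures of very general leaves are always fibres of a morphism.

\begin{prp}
\label{ranktwo}
If $m=1$ then one of the following holds:
\begin{enumerate}
\item all leaves are compact, and they are the fibres of a morphism
  onto a normal projective surface,
\item the Zariski closure of a very general leaf is a fibre of a
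  morphism onto a curve,
\item a very general leaf is Zariski dense.
\end{enumerate}
\end{prp}

\begin{prf}
The transcendence degree of $\K_F$ is at most two. If it is zero we are
in the third case. If it is two, then differentials of first integrals
span $Q^{\vee}$ at a general point. So $\K_F$ is non-degenerate, and
Proposition~\ref{partial} gives the first case.

Suppose that $\K_F$ is the function field of a smooth projective curve
$B$. We must show that $f:Y\dashrightarrow B$ is a morphism. Locally
$f$ is pulled back from a meromorphic map on an open subset of $\C^2$,
so its indeterminacy locus is a finite union of compact leaves. Blowing
up this locus amounts locally to blowing up points of $\C^2$. After
finitely many such steps we obtain a morphism
$\tilde{f}:\tilde{Y}\rightarrow B$ with connected fibres, and a regular
foliation $\tilde{F}$ lifting $F$. The pull-back $\tilde{\sigma}$ of
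$\sigma$ is a section of $\det(T\tilde{Y}/\tilde{F})^{\vee}$ which
vanishes precisely along the exceptional divisor $E$.

Let $Z$ be a very general fibre of $\tilde{f}$, and let $t$ be a local
coordinate on $B$ at its image. Writing
$\tilde{\sigma}=dt\wedge\alpha$ along $Z$ defines a holomorphic
one-form $\alpha$ on $Z$. It is closed, it is conormal to the
codimension one foliation $\tilde{F}|_Z$, and its zero set is
$Z\cap E$. In a foliation chart on $Z$ with transverse coordinate $z$,
we thus have $\alpha=a(z)dz$.

Suppose that $Z\cap E$ is not empty, and let $M$ be a connected
component. Then $M$ is a compact leaf. The local primitives of $\alpha$
which vanish on $M$ glue to a holomorphic function $u$ near $M$. We can
choose a relatively compact neighbourhood $W$ of $M$ in the domain of
$u$ such that $u$ has no zeros on $\partial W$. For small $c$ the level
set $\{u=c\}\subset W$ is then compact. Hence a non-empty open subset
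of $Z$ is filled by compact leaves, which have codimension two in
$\tilde{Y}$. As $Z$ is very general, this open set is not contained in
the countable union of subvarieties excluded in Theorem~\ref{bonnet}.
This is a contradiction, since that theorem gives closures of
codimension one.

So $Z\cap E$ is empty, and $\tilde{f}(E)$ is finite. Therefore
$\tilde{f}$ is constant on the connected fibres of
$\tilde{Y}\rightarrow Y$, and $f$ is a morphism.
\end{prf}

\subsection{Positive normal bundles}

Call a prime divisor {\em invariant\/} if it is a union of leaves. The
symplectic form turns the class of an invariant divisor into a first
order deformation transverse to the leaves. We obtain a numerical
constraint whenever this lifts to a deformation of $Y$.

\begin{prp}
\label{divisors}
Assume that $m\geq 1$, that $K_Y$ is nef and big, and that
$\H^2(Y,F)=0$. Then $Y$ contains only finitely many invariant prime
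divisors, and none if $K_Y$ is ample. In particular $\K_F=\C$.
\end{prp}

\begin{prf}
Let $D$ be an invariant prime divisor. It has local equations $g_i$
which are constant on plaques. The cocycle $d\log(g_i/g_j)$ takes
values in $Q^{\vee}$, so the class $[D]\in\H^1(Y,\Omega^1_Y)$ comes
from $\H^1(Y,Q^{\vee})$. Contraction with $\sigma$ gives an exact
sequence
$$0\rightarrow F\rightarrow TY\rightarrow Q^{\vee}\rightarrow 0.$$
Since $\H^2(Y,F)=0$, there is a class $\xi\in\H^1(Y,TY)$ with
$\iota_{\xi}\sigma=[D]$.

The operator $\iota_{\xi}$ is a derivation of the algebra
$\bigoplus\H^q(Y,\Omega^p_Y)$. Let $\kappa:=c_1(K_Y)$. The class
$\iota_{\xi}\kappa\in\H^2(Y,\O_Y)$ is the obstruction to extending
$K_Y$ over the first order deformation given by $\xi$. It vanishes,
because the relative canonical bundle is such an extension. Moreover
$\kappa^{r+1}\sigma^m=0$, as its holomorphic degree exceeds $\dim Y$.
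Therefore
$$0=\iota_{\xi}(\kappa^{r+1}\sigma^m)=m\,\kappa^{r+1}\sigma^{m-1}[D].$$

By the Base Point Free Theorem, a multiple of $K_Y$ defines a morphism
which is birational onto its image. So $\kappa$ is represented by a
semi-positive form $\Theta$ which is positive definite outside a proper
closed subvariety $W\subset Y$. We can take $W$ empty if $K_Y$ is
ample. Multiplying the last equation by $\bar{\sigma}^{m-1}$ and
integrating gives
$$\int_D\Theta^{r+1}\wedge(\sigma\bar{\sigma})^{m-1}=0.$$
At a smooth point of $D$ the space $TD/F$ is a hyperplane in $Q$, and
so $\sigma^{m-1}|_D$ does not vanish there. The integrand is thus
non-negative, and it is positive at smooth points outside $W$. We
conclude that $D\subset W$.

Finally, the level sets of a non-constant first integral would provide
infinitely many invariant prime divisors.
\end{prf}

\begin{thm}
\label{dense}
Let $Y$ be a projective manifold of general type which is coisotropic
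of codimension $r$ in a holomorphic symplectic manifold $X$ of
dimension $2n$. A very general leaf of the characteristic foliation is
Zariski dense in $Y$ in each of the following cases:
\begin{enumerate}
\item the normal bundle $N_{Y\subset X}$ is ample,
\item $r=n-1$,
\item $r=1$,
\item $n\leq 3$.
\end{enumerate}
\end{thm}

\begin{prf}
If $r=n$ then $Y$ is a single leaf, and $r=0$ is impossible since $K_Y$
is big. So we may assume that $r\geq 1$ and $m=n-r\geq 1$.

In the first case we use Le Potier's Vanishing
Theorem~\cite[Theorem~7.3.5]{lazarsfeld}: if $\mathcal{E}$ is an ample
bundle of rank $r$, then $\H^q(Y,K_Y\otimes\mathcal{E})=0$ for
$q\geq r$. By Serre duality
$$\H^2(Y,F)^{\vee}\cong\H^{2m+r-2}(Y,K_Y\otimes N_{Y\subset X})=0.$$
As $K_Y\cong\det N_{Y\subset X}$ is ample, Proposition~\ref{divisors}
applies.

In the second case $m=1$, and Theorem~\ref{main} excludes the first two
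alternatives in Proposition~\ref{ranktwo}.

In the third case $F\cong K_Y^{-1}$. A regular foliation which is ample
on some complete curve has rationally connected leaves~\cite{ksct}.
Since $Y$ is not uniruled, $K_Y$ must be nef (this observation is due
to Pereira; see~\cite{abugaliev}). As $\dim Y\geq 3$, the
Kawamata-Viehweg Vanishing Theorem gives $\H^2(Y,F)=0$, and
Proposition~\ref{divisors} applies again.

If $n\leq 3$, then $r$ is $1$ or $n-1$.
\end{prf}

\begin{rmk}
When $X$ is a projective irreducible holomorphic symplectic manifold,
the third case is Abugaliev's theorem~\cite{abugaliev}, with a
different proof. The first case includes every proper coisotropic
submanifold of a simple abelian variety, since the normal bundle is
then ample~\cite[Proposition~4.1]{hartshorne}. This strengthens
Corollary~1.10 of~\cite{ac23}.
\end{rmk}

\section{First integrals with base points}

We expect Theorem~\ref{dense} to hold with no restriction on the
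codimension or the normal bundle.

\begin{cnj}
On a projective coisotropic submanifold of general type, a very general
leaf of the characteristic foliation is Zariski dense.
\end{cnj}

In a counterexample, the bracket on $\K_F$ would be degenerate by
Corollary~\ref{nondeg}, and the rational map defined by $\K_F$ would
fail to be almost holomorphic by Theorem~\ref{main}. To prove the
conjecture it is therefore enough to show that this map is always
almost holomorphic. Propositions~\ref{partial} and~\ref{ranktwo} do so
when the bracket is non-degenerate and when $m=1$. The first open case
is that of codimension two in an eight-dimensional manifold.

\end{document}
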